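\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Match}{\textsc{Match}$_\Pi$}
\newcommand{\MM}{\textsc{Mix-and-Match}}
\newcommand{\Lend}{\textsc{Lend}$_\sigma$}
\newcommand{\SL}{\textsc{Shuffle-and-Lend}}

\title{Shuffle and Lend}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In multi-hospital kidney exchange, agents own the vertices of a graph and may withhold some of them from a central matching mechanism. Ashlagi, Fischer, Kash, and Procaccia showed that their \MM{} mechanism is universally strategyproof and a $2$-approximation for any number of agents. We determine the optimal ratio in two settings.

First, we give a polynomial-time $3/2$-approximation for any number of agents. It is universally strategyproof whenever each vertex has at most one neighbor owned by the same agent. With three or more agents, no randomized strategyproof mechanism has a better ratio, even on such graphs. This also raises the lower bound for unrestricted graphs from $5/4$ to $3/2$.

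Second, on unrestricted graphs, \MM{} remains universally strategyproof when agents can falsify their reports and cancel assigned exchanges. Once cancellation is possible, its ratio of $2$ is optimal for any number of agents from two on.
\end{abstract}

\section{Introduction}

A kidney exchange pools the incompatible donor-patient pairs of several hospitals. The pairs are the vertices of a graph, and an edge marks a possible two-way exchange. The organizer wants a large matching. A hospital wants many of its own vertices matched, and it may keep some of them back in order to match them in-house.

Ashlagi et al.~\cite{AFKP10} asked how much welfare a strategyproof (SP) mechanism can guarantee. Their main theorem is that \MM{} is universally SP and achieves half of the optimum in expectation. The mechanism loses welfare in two ways. It splits the agents at random into two sides and forbids exchanges between agents on the same side. It also never gives up an internal exchange for two external ones. Each loss alone costs a factor of $2$, on a single edge and on a path with four vertices, respectively.

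Both examples have very little internal compatibility. Call a graph \emph{internally sparse} if every vertex has at most one neighbor owned by the same agent. Edges between different agents are unrestricted. This models many small hospitals whose pairs find partners mostly elsewhere.

\medskip\noindent\textbf{Our results.}
In Section~\ref{sec:lb} we prove two lower bounds. The first uses a cycle with nine vertices.

\medskip\noindent\textsc{Theorem~\ref{thm:lb}.} \emph{With at least three agents, no randomized SP mechanism has an approximation ratio below $3/2$, even on internally sparse graphs.}
\medskip

In Section~\ref{sec:det} we define a deterministic mechanism for each order of the agents. An agent lends its internally matched vertices only to agents that come after it, and it has priority over those agents. Lending therefore costs it nothing. In Section~\ref{sec:rand} we choose the order at random and call the result \SL.

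\medskip\noindent\textsc{Theorem~\ref{thm:main}.} \emph{For any number of agents, \SL{} is a $3/2$-approximation on all graphs and is universally SP on internally sparse graphs.}
\medskip

So on internally sparse graphs the ratio $2$ improves to $3/2$, and this is optimal for every $n\ge 3$. On other graphs, an agent's gain from manipulation is at most three times the number of its vertices in internal components of size three or more.

On unrestricted graphs we strengthen the theorem of Ashlagi et al.\ in another direction. Their model treats assigned exchanges as binding, although they note that hospitals in practice back out in favor of internal exchanges. We call a mechanism \emph{cancellation-proof} if it resists such behavior, combined with arbitrary false reports.

\medskip\noindent\textsc{Theorem~\ref{thm:robust}.} \emph{For every $n\ge2$, \MM{} is universally cancellation-proof, and its ratio of $2$ is optimal among all randomized cancellation-proof mechanisms.}

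\medskip\noindent\textbf{Open problems and future work.}
We do not settle the case of unrestricted graphs with binding exchanges, where we do not claim that \SL{} is SP. Our results place the optimal ratio for $n\ge3$ between $3/2$ and $2$. The main open question is whether $3/2$ can be attained there.

\section{Related Work}

\noindent\textbf{Work on hospitals' incentives.}
Ashlagi et al.~\cite{AFKP10} attribute the model to Roth, S\"onmez, and \"Unver. Their conference paper states a randomized lower bound of $4/3$, which the journal version~\cite{AFKP15} replaces by $8/7$. Caragiannis, Filos-Ratsikas, and Procaccia~\cite{CFP15} raise it to $5/4$, and propose a $3/2$-approximation for two agents. These lower bounds use two agents, and we know of no earlier one that exploits a third. Esfandiari and Kortsarz~\cite{EK15} study the variance of utilities under mechanisms derived from \MM. Cembrano et al.~\cite{CKKM26} consider agents who own and withhold edges.

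\medskip\noindent\textbf{Work on priority matchings.}
Selecting a maximum matching greedily in the matching matroid~\cite{EF65} is the idea behind the priority mechanisms of Roth, S\"onmez, and \"Unver~\cite{RSU05}. What we add is to let the same order decide who may use whose internally matched vertices. Our analysis of \MM{} counts an internal edge twice as much as an external one, as is done in~\cite{AFKP10,CFP15}. It then writes an agent's utility as a marginal contribution, in the manner of Vickrey--Clarke--Groves mechanisms.

\section{Preliminaries}

There are $n$ agents and a graph $G=(V,E)$, where agent $i$ owns the part $V_i$ of a partition of $V$. For a set $S$ of agents let $V_S=\bigcup_{i\in S}V_i$. An edge is \emph{internal} if its ends have the same owner, and \emph{external} otherwise. We write $\nu(G)$ for the size of a maximum matching, $\nu_i=\nu(G[V_i])$, and $V(M)$ for the set of vertices covered by a matching $M$. The utility of agent $i$ is $u_i(M)=|V(M)\cap V_i|$.

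A mechanism $f$ maps each graph to a random matching of it, and $u_i(f(G))$ denotes expected utility. It is an \emph{$\alpha$-approximation} if $\mathbb E|f(G)|\ge\nu(G)/\alpha$ for every $G$. It is \emph{SP} if, for all $G$, $i$, and $U\subseteq V_i$,
\[
u_i(f(G))\ \ge\ \mathbb E_{M\sim f(G-U)}\bigl[\,u_i(M)+2\nu(G[V_i\setminus V(M)])\,\bigr].
\]
This is the definition of~\cite{AFKP10}: after hiding $U$, the agent privately matches its hidden and unmatched vertices. A mechanism is \emph{universally SP} if it is a fixed distribution over deterministic SP mechanisms. Hiding vertices preserves internal sparsity, so these notions make sense on the class of internally sparse graphs.

For the stronger notion, agent $i$ may report any graph $G'$ that agrees with $G$ on the other agents' vertices and the edges among them. It can thus omit or invent vertices of its own and edges at those vertices. After seeing the outcome, it keeps any set $K$ of its assigned external edges that exist in $G$ and discards its other assigned edges. It then matches its remaining vertices internally, for a utility of
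\[
|K|+2\nu(G[V_i\setminus V(K)]).
\]
A mechanism is \emph{cancellation-proof} if no such strategy yields more than $u_i(f(G))$ in expectation. This implies SP. The universal version is defined as before.

For a graph $H$ and a vertex set $X$, let $r_H(X)$ be the largest number of vertices of $X$ covered by one matching of $H$. The vertex sets that can be covered by a matching are the independent sets of a matroid~\cite{EF65}. Hence, for every chain $X_0\subseteq\dots\subseteq X_n$, some matching covers $r_H(X_t)$ vertices of $X_t$ for all $t$ at once. We call such a matching \emph{optimal for the chain}. One can be found in polynomial time as a maximum weight matching, where the edge $uv$ has weight $\sum_t|X_t\cap\{u,v\}|$.

\section{Lower Bounds}\label{sec:lb}

Suppose an internal edge of one agent can be replaced by two external edges, one to each of two other agents. A mechanism that beats the ratio $2$ must sometimes make this replacement. We arrange three such opportunities in a cycle, so that only one can be used at a time.

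\begin{theorem}\label{thm:lb}
If $n\ge3$, no randomized SP mechanism is an $\alpha$-approximation for $\alpha<3/2$. This holds even if both properties are required only on internally sparse graphs.
\end{theorem}

\begin{proof}
Let $V_i=\{s_i,a_i,b_i\}$ for $i=1,2,3$. Any further agents own no vertices, or only isolated ones. Let $G$ be the cycle
\[
s_1,\ a_3,\ b_3,\ s_2,\ a_1,\ b_1,\ s_3,\ a_2,\ b_2,\ s_1 .
\]
Its internal edges are the three edges $a_ib_i$, so it is internally sparse. For distinct $i,j\in\{1,2,3\}$ put $G_i=G-\{a_i,b_i\}$ and $G_{ij}=G_i-\{a_j,b_j\}$. Let $f$ be an SP $\alpha$-approximation, and let $p=2/\alpha-1$.

The graph $G_{ij}$ consists of an isolated vertex and a path with three edges from $s_i$ to $s_j$. Its only matching of size $2$ covers both ends of the path. Since $\mathbb E|f(G_{ij})|\ge 2/\alpha=1+p$, that matching has probability at least $p$. Thus $u_j(f(G_{ij}))\ge p$.

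In $G_i$, agent $j$ can hide $a_j,b_j$ and match them to each other. Therefore
\begin{equation}\label{eq:leaf}
u_j(f(G_i))\ge 2+p\qquad(j\ne i).
\end{equation}

Now $G_1$ is the path $s_3,a_2,b_2,s_1,a_3,b_3,s_2$, and each of its edges meets $\{a_2,s_1,b_3\}$. Agent $1$ owns only $s_1$ in this graph. So every matching $M$ of $G_1$ has $|M|\le 2+u_1(M)$. As $2|M|=u_1(M)+u_2(M)+u_3(M)$, this means
\[
u_1(M)\ge u_2(M)+u_3(M)-4.
\]
Taking expectations and using~\eqref{eq:leaf} gives $u_1(f(G_1))\ge2p$. The same argument applies to agents $2$ and $3$.

Finally, in $G$ agent $i$ can hide $a_i,b_i$, so $u_i(f(G))\ge2+2p$ for $i=1,2,3$. A matching covers at most eight of the nine vertices. Hence $6+6p\le8$, which gives $p\le1/3$ and $\alpha\ge3/2$.
\end{proof}

The deviations in this proof match hidden vertices only to each other. The bound therefore holds even if agents cannot reuse vertices that they reported.

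With cancellation, the replacement can be ruled out altogether.

\begin{theorem}\label{thm:lbcancel}
If $n\ge2$, no randomized cancellation-proof mechanism is an $\alpha$-approximation for $\alpha<2$, even on internally sparse graphs.
\end{theorem}

\begin{proof}
Let $G$ be the path $v_1,\dots,v_5$ with $V_1=\{v_1,v_4,v_5\}$ and $V_2=\{v_2,v_3\}$, and let $G'=G-v_5$. Agent $2$ can secure utility $2$ by hiding everything. So on both graphs a cancellation-proof mechanism $f$ covers $v_2$ and $v_3$ with probability one. It follows that $u_1(f(G))\le2$, and that $f(G')$ is either $\{v_2v_3\}$ or $\{v_1v_2,v_3v_4\}$. Let $p$ be the probability of the latter.

In $G$, let agent $1$ hide $v_5$, cancel $v_3v_4$ if it is assigned, and match $v_4$ to $v_5$. Its expected utility is $2+p$, so $p=0$. Thus $\mathbb E|f(G')|=1$, whereas $\nu(G')=2$.
\end{proof}

A penalty of $\lambda<1$ per cancellation does not help, since the deviation still yields $2+p(1-\lambda)$.

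\section{Deterministic Mechanisms}\label{sec:det}

\subsection{Lending along an order}

For each agent $i$ fix a maximum matching $J_i$ of $G[V_i]$, by a rule that depends only on $G[V_i]$. Let $J=\bigcup_iJ_i$. A vertex is \emph{paired} if $J$ covers it, and \emph{single} otherwise. Let $\sigma$ be an order of the agents, and number them $1,\dots,n$ in this order.

\medskip\noindent\Lend
\begin{enumerate}
\item Form the subgraph $H$ of $G$ on $V$ that contains
\begin{enumerate}
\item all internal edges,
\item all external edges between two single vertices, and
\item all edges between a paired vertex of an agent $i$ and a single vertex of an agent $j>i$.
\end{enumerate}
\item Let $X_0=V(J)$ and $X_i=X_0\cup V_1\cup\dots\cup V_i$. Return a matching of $H$ that is optimal for this chain.
\end{enumerate}

The output covers all paired vertices. Since $X_n=V$, it is a maximum matching of $H$.

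\begin{theorem}\label{thm:lend}
Let $G$ be any graph and $i$ any agent. Let $C$ be the set of vertices in components of $G[V_i]$ with at least three vertices. Under \Lend, agent $i$ gains at most $3|C|$ by hiding vertices and matching privately. In particular, it gains nothing if $G[V_i]$ has maximum degree at most one.
\end{theorem}

\begin{proof}
Write $V_i=I\cup W\cup C$, where $I$ consists of the isolated vertices of $G[V_i]$ and $W$ of the vertices in its two-vertex components. Let $Z$ consist of all vertices of earlier agents and all paired vertices of later agents. This set does not depend on the report of $i$. We will use the following consequence of step~1.

\begin{quote}
$(*)$ Whatever $i$ reports, the graph built in step~1 has no edge between a paired vertex of $i$ and $Z$.
\end{quote}

For $T\subseteq I$, let $H_T$ be the graph built in step~1 when $i$ reports exactly $T$. Define
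\[
g(T)=r_{H_T}(Z\cup T)-r_{H_T}(Z).
\]
We show that $g$ is monotone, and then compare both the truthful and the manipulated utility with $|W|+g(I)$.

\smallskip\noindent\emph{Step 1: $g$ is monotone.}
Let $v\in I\setminus T$ and $T'=T\cup\{v\}$, so that $H_T=H_{T'}-v$. Then $r_{H_{T'}}(Z)-r_{H_T}(Z)$ is $0$ or $1$. If it is $0$, then $g(T')\ge g(T)$ is immediate.

Suppose it is $1$. Let $M$ be a matching of $H_T$ that is optimal for the chain $Z\subseteq Z\cup T$. Let $N$ be a matching of $H_{T'}$ that covers more of $Z$ than $M$ does. On some path component $P$ of $M\triangle N$, the matching $N$ covers more of $Z$ than $M$. One end of $P$ is then a vertex $z\in Z$ missed by $M$.

The path must contain $v$, for otherwise $M\triangle P$ would be a matching of $H_T$ that covers more than $r_{H_T}(Z)$ vertices of $Z$. Since $M$ misses $v$, it is the other end of $P$. Thus $M\triangle P$ covers $V(M)\cup\{z,v\}$. We get $r_{H_{T'}}(Z\cup T')\ge r_{H_T}(Z\cup T)+2$, and again $g(T')\ge g(T)$.

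\smallskip\noindent\emph{Step 2: the truthful utility.}
Let $H$ and $M$ be the graph and the output under the truthful report. We have $H-(W\cup C)=H_I$ and $X_i=Z\cup V_i$. The set $W$ has a perfect matching of internal edges. So $M$ covers at least $|W|+r_{H_I}(Z\cup I)$ vertices of $X_i$.

Deleting from $M$ the edges that meet $W\cup C$ leaves a matching of $H_I$. By $(*)$, this uncovers at most $|C|$ vertices of $Z$. So $M$ covers at most $r_{H_I}(Z)+|C|$ vertices of $Z$. Subtracting gives
\begin{equation}\label{eq:truth}
u_i(M)\ge |W|+g(I)-|C|.
\end{equation}

\smallskip\noindent\emph{Step 3: the utility after a deviation.}
Suppose that $i$ reports $R\subseteq V_i$. Let $J_i'$, $H'$, and $M'$ be the resulting internal matching, graph, and output. Put $T=R\cap I$, and let $F$ be the set of vertices of $R\cap W$ whose internal neighbor is hidden. The vertices of $F$ now appear single, and the other vertices of $R\cap W$ are still paired. Suppose that $M'$ covers $t$ vertices of $T$ and $k$ vertices of $F$.

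No vertex of $I$ can be matched privately. Each of the $k$ covered vertices of $F$ has a hidden neighbor that must remain unmatched. The final utility $u'$ of agent $i$ therefore satisfies
\begin{equation}\label{eq:dev}
u'\le t+|W|-k+|C|.
\end{equation}

Deleting $R\setminus T$ from $H'$ gives $H_T$, and $J_i'$ covers only vertices of $R\setminus T$. So $J_i'$ can be added to any matching of $H_T$. The set $X_{i-1}$ for this report is $Z\cup V(J_i')$, and $M'$ covers as much of it as possible. Hence $M'$ covers at least $r_{H_T}(Z)$ vertices of $Z$.

Delete from $M'$ the edges that meet $R\setminus T$. By $(*)$, this uncovers at most $k+|C|$ vertices of $Z$. It uncovers no vertex of $T$, because these have no internal neighbors. What remains is a matching of $H_T$, so
\[
r_{H_T}(Z\cup T)\ge r_{H_T}(Z)-k-|C|+t.
\]
By Step~1, $t-k\le g(T)+|C|\le g(I)+|C|$. With~\eqref{eq:dev} and~\eqref{eq:truth} we conclude that
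\[
u'\le |W|+g(I)+2|C|\le u_i(M)+3|C|.\qedhere
\]
\end{proof}

\subsection{Matching across a bipartition}

We recall the deterministic mechanism of~\cite{AFKP10}. Let $\Pi$ split the agents into two sides. Call a matching \emph{crossing} if each of its external edges joins the two sides. Call it \emph{feasible} if, in addition, it has $\nu_j$ internal edges in $V_j$ for every agent $j$. \Match{} returns a largest feasible matching. Among those it maximizes the utilities lexicographically, in a fixed order of the agents.

A \emph{prefix} is a possibly empty initial segment of either side in this order. For a prefix $S$, let $x_S(M)$ be the number of external edges of $M$ that meet $V_S$.

\begin{lemma}\label{lem:prefix}
For every prefix $S$, the output $M$ of \Match{} maximizes $x_S$ over feasible matchings.
\end{lemma}

\begin{proof}
A feasible matching $N$ covers $2\sum_{j\in S}\nu_j+x_S(N)$ vertices of $V_S$. Suppose that $x_S(N)>x_S(M)$. Then $N$ covers more of $V_S$ than $M$ on some path component $P$ of $M\triangle N$.

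Each maximal segment of internal edges of $P$ is a component of the symmetric difference of two maximum matchings of some $G[V_j]$. It therefore has even length, and so $M\triangle P$ is feasible.

One end $v$ of $P$ lies in $V_S$ and is covered only by $N$. If the other end $w$ is also covered only by $N$, then $M\triangle P$ is larger than $M$, which is impossible. So $w$ is covered only by $M$, and $w\notin V_S$ by the choice of $P$. Then $P$ has even length, and hence an even number of external edges. Thus $w$ lies on the same side as $v$, and its owner comes after all agents of $S$. Passing to $M\triangle P$ moves one unit of utility from the owner of $w$ to the owner of $v$ and changes no other utility. This contradicts the tie-breaking rule.
\end{proof}

Let the \emph{score} of a matching be its number of external edges plus twice its number of internal edges. For a set $A$ of agents, let $\Phi(A)$ be the largest score of a crossing matching of $G[V_A]$.

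\begin{lemma}\label{lem:score}
Let $S$ be a prefix of one side, and let $A$ be the union of $S$ and the other side. The edges of the output $M$ that lie inside $V_A$ have score $\Phi(A)$, and
\[
\Phi(A)=2\sum_{j\in A}\nu_j+x_S(M).
\]
\end{lemma}

\begin{proof}
The right-hand side is the score of the edges of $M$ inside $V_A$. It remains to show that no crossing matching $N$ of $G[V_A]$ scores more.

Suppose that $N$ has fewer than $\nu_j$ internal edges in $V_j$ for some $j\in A$. Augment these edges along a path in $G[V_j]$, and delete the at most two external edges of $N$ at the ends of the path. The score does not decrease. So we may assume that $N$ has $\nu_j$ internal edges in $V_j$ for all $j\in A$.

Adding maximum internal matchings for the agents outside $A$ makes $N$ feasible. All its external edges meet $V_S$, so by Lemma~\ref{lem:prefix} there are at most $x_S(M)$ of them.
\end{proof}

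\begin{theorem}\label{thm:match}
For every bipartition $\Pi$, \Match{} is cancellation-proof on all graphs.
\end{theorem}

\begin{proof}
Fix an agent $i$. Let $S$ be the set of its predecessors on its own side, and let $A$ be the union of $S$ and the other side. Let $M$ be the truthful output. Lemma~\ref{lem:score}, applied to $S$ and to $S\cup\{i\}$, gives
\[
u_i(M)=2\nu_i+x_{S\cup\{i\}}(M)-x_S(M)=\Phi(A\cup\{i\})-\Phi(A).
\]

Now let $i$ report $G'$ and let $M'$ be the output. We have $G'[V_A]=G[V_A]$. By Lemma~\ref{lem:score} for $G'$, the set $N$ of edges of $M'$ inside $V_A$ has score $\Phi(A)$.

Let $K\subseteq M'$ be the external edges that $i$ keeps, and let $L$ be its private matching. Then $N\cup K\cup L$ is a crossing matching of the true graph $G[V_{A\cup\{i\}}]$. Its score is $\Phi(A)+|K|+2|L|$. Hence
\[
|K|+2|L|\le\Phi(A\cup\{i\})-\Phi(A)=u_i(M).\qedhere
\]
\end{proof}

\section{Randomized Mechanisms}\label{sec:rand}

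A fixed order can block every useful loan. A random order permits each loan that involves at most two borrowers with probability at least $1/3$.

\medskip\noindent\SL
\begin{enumerate}
\item \textbf{Shuffle:} Choose an order $\sigma$ of the agents uniformly at random.
\item \textbf{Lend:} Apply \Lend.
\end{enumerate}

\begin{theorem}\label{thm:main}
For any number of agents, \SL{} runs in polynomial time and is a $3/2$-approximation on all graphs. It is universally SP on internally sparse graphs. For $n\ge3$, no randomized SP mechanism has a better ratio on these graphs.
\end{theorem}

\begin{proof}
The mechanism computes $n$ internal matchings and one maximum weight matching. Universal strategyproofness follows from Theorem~\ref{thm:lend}, and optimality from Theorem~\ref{thm:lb}.

For the ratio, consider the symmetric difference of $J$ and a maximum matching of $G$. It contains $\nu(G)-|J|$ vertex-disjoint $J$-augmenting paths. Let $m_1$, $m_3$, and $m_5$ count those with one edge, three edges, and at least five edges, respectively. Then
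\[
\nu(G)=|J|+m_1+m_3+m_5,\qquad |J|\ge m_3+2m_5 .
\]

A path with one edge joins two single vertices, so it always lies in $H$. A path with three edges has single ends and a middle edge in some $J_k$. It lies in $H$ whenever $k$ comes first among the at most three agents that own its vertices. This has probability at least $1/3$.

Augmenting $J$ along all the paths that lie in $H$ gives a matching of $H$. The output $M$ is a maximum matching of $H$, so $\mathbb E|M|\ge|J|+m_1+m_3/3$. Therefore
\[
3\,\mathbb E|M|-2\nu(G)\ \ge\ |J|+m_1-m_3-2m_5\ \ge\ 0.\qedhere
\]
\end{proof}

\MM{} assigns each agent to a side by an independent fair coin and then runs \Match.

\begin{theorem}\label{thm:robust}
For every $n\ge2$, \MM{} is universally cancellation-proof and a $2$-approximation on all graphs. No randomized cancellation-proof mechanism has a better ratio.
\end{theorem}

\begin{proof}
The incentive guarantee is Theorem~\ref{thm:match}, and the lower bound is Theorem~\ref{thm:lbcancel}. The ratio is due to Ashlagi et al.~\cite{AFKP10}, and it also follows from the decomposition above. Each of the $m_1$ one-edge paths is external and crosses the bipartition with probability $1/2$. Adding those that cross to $J$ gives a feasible matching. So the expected size is at least $|J|+m_1/2$, while $\nu(G)\le2|J|+m_1$.
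\end{proof}

\section*{Discussion}

On internally sparse graphs with at least three agents, the value of binding exchanges is now known exactly. An organizer who can enforce its matching can guarantee two thirds of the optimum, and one who cannot can guarantee one half. In both cases a mechanism whose incentive guarantee holds for every outcome of its coins does as well as any whose guarantee holds only in expectation.

The difference is the term $-k$ in~\eqref{eq:dev}. An agent who presents a paired vertex as single may divert a competitor and free a partner for another of its vertices. When exchanges are binding and its internal graph is sparse, each such gain costs it a hidden vertex. Cancellation removes this cost. A richer internal graph can remove it too, because the abandoned hidden vertices may be compatible with each other. A $3/2$-approximation that is SP on all graphs would have to handle this case.

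\end{document}
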